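\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{choice}[theorem]{Choice}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
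\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for mixing in pilot--wave theory]{Sharp conditions for mixing in a hydrodynamic pilot--wave theory with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Langevin equation with nonlinear memory that models a walking droplet in a singular potential. Nguyen and Oza proved exponential mixing in a Wasserstein distance for smooth, exponentially decaying kernels and steep repulsive singularities. For the Coulomb potential $-\alpha\log|x|$ and unit noise, their result requires $\alpha\ge3$. We prove convergence of the whole future trajectory in total variation, allow singular kernels, and remove the steepness condition. For the Coulomb potential in dimension $d\ge2$, a bounded wave force and a nonnegative kernel, we find the exact range of validity. The walker mixes if and only if $\alpha>-d/2$ and the tail integral of the kernel is square integrable. The rate is exponential if and only if the kernel also has an exponential moment. For power-law kernels we obtain the optimal rate. When $\alpha<-d/2$, the walker falls toward the singularity at an explicit exponential rate.
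\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behavior of the following system in $\rbb^d$:
\begin{equation}\label{eqn:original}
\begin{aligned}
\dd x(t)&=v(t)\,\dd t,\\
m\,\dd v(t)&=\Big[-v(t)-\nabla U(x(t))-\nabla G(x(t))+\int_{-\infty}^t\! H(x(t)-x(s))K(t-s)\,\dd s\Big]\dd t+\sigma\,\dd W(t).
\end{aligned}
\end{equation}
The unknowns are the position $x$ and velocity $v$ of a droplet of mass $m>0$. The potential $U$ is confining, and $G$ may be singular at the origin. The function $H$ is the pilot-wave force, $K$ is the memory kernel, $W$ is a standard Brownian motion in $\rbb^d$, and $\sigma>0$.

\subsection{Physical background}

A droplet bouncing on a vibrating bath can be propelled by the waves left by its earlier impacts. It is then called a walker. Equation \eqref{eqn:original} is a randomly forced version of the stroboscopic model of Oza, Rosales and Bush \cite{ORB}. In that model $d=2$, the kernel is exponential, and $H(y)=\mathrm{J}_1(|y|)y/|y|$, with $\mathrm{J}_1$ the Bessel function. The planar Coulomb potential is
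\begin{equation}\label{form:Coulomb}
G(x)=-\alpha\log|x|,
\end{equation}
which is repulsive for $\alpha>0$ and attractive for $\alpha<0$. The attractive case is a planar analogue of the hydrogen atom, and it was simulated without noise in \cite{THORB}.

For $K=0$ and repulsive singularities, geometric ergodicity is known \cite{HeM,LM}. With memory, Nguyen and Oza proved unique ergodicity for $G=0$ and $d=1$ in \cite{NO1}, and exponential mixing for repulsive singularities in \cite{NO}. As far as we know, \cite{NO} is the strongest available result on \eqref{eqn:original}. It assumes that $K\in C^1([0,\infty))$ is positive with $K'\le-\delta K$, and that $G$ satisfies a steepness condition. For \eqref{form:Coulomb} with $m=\sigma=1$, this condition means $\alpha\ge3$. Two questions are left open there. The first is to treat kernels such as $t^{-1/2}e^{-t}$ \cite[Remark 2.2]{NO}. The second is to remove the restriction on $\alpha$; the authors expect mixing for all values \cite[Section 5]{NO}.

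\subsection{Overview of the main results}

We answer both questions and identify where mixing fails. We say that the walker \emph{mixes} if, as $t\to\infty$, the law of the future trajectory $(x(t+s),v(t+s))_{s\ge0}$ converges in total variation to a limit that is the same for all initial states and pasts. Let
\[
T(t)=\int_t^\infty|K(s)|\,\dd s .
\]
For the Coulomb potential, our results read as follows.

\begin{theorem}\label{thm:intro}
Let $d\ge2$ and let $G$ be given by \eqref{form:Coulomb} with $\alpha\in\rbb$. Let $U\in C^2(\rbb^d)$ satisfy $\la x,\nabla U(x)\ra\ge a_1|x|^q$ for large $|x|$, where $a_1>0$ and $q>1$. Let $H$ be bounded, H\"older continuous and not constant, and let $K\ge0$ be integrable. Then \eqref{eqn:original} has a global weak solution, unique in law, and the following hold.
\begin{enumerate}
\item The walker mixes if and only if $\alpha>-d\sigma^2/2$ and $T\in L^2(0,\infty)$.
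\item It mixes at an exponential rate if and only if $\alpha>-d\sigma^2/2$ and $\int_0^\infty e^{\delta t}K(t)\,\dd t<\infty$ for some $\delta>0$.
\item If $\alpha>-d\sigma^2/2$ and $T(t)\asymp t^{-\gamma}$ as $t\to\infty$, with $\gamma>1/2$, then it mixes at the rate $t^{1/2-\gamma}$. This rate is optimal.
\item If $\alpha<-d\sigma^2/2$, then almost surely
\[
\limsup_{t\to\infty}\frac{\log|x(t)|}{t}=-\frac1m\Big(1-\frac{d\sigma^2}{2|\alpha|}\Big)<0 .
\]
\end{enumerate}
\end{theorem}

Thus mixing holds for every repulsive strength and for an interval of attractive ones. The threshold does not depend on the wave force. The general statement, Theorem \ref{thm:mixing}, also covers other repulsive singularities, kernels that change sign, and unbounded forces $H$, with no condition on $\nabla H$. Corollary \ref{cor:observable} contains \cite[Theorem 1.1]{NO} and extends it to measurable observables.

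The steepness condition in \cite{NO} comes from differentiating the flow, which produces $\nabla^2G$. We instead compare two solutions with different pasts along one and the same future path, so that the singular force cancels. This use of Girsanov's theorem goes back to \cite{EMS,B,BM} and appears in \cite{NO1}. To obtain rates, we make the comparison on time blocks of growing length. Block couplings were used for fractional noise in \cite{H}, and for discrete chains with infinite memory in \cite{JOP,GT}. The condition $T\in L^2$ is the analogue of the square summability condition of Johansson and \"Oberg \cite{JO}. Its relation to total variation convergence was found, for finite alphabets, by Gallesco, Gallo and Takahashi \cite{GGT}.

The attractive case needs further arguments, because the energy is not bounded below. The value $-d\sigma^2/2$ is where the Gibbs density of the memoryless equation ceases to be integrable. Such critical temperatures, and their link with the virial identity, are familiar for self-gravitating Brownian particles \cite{CM,CS}. With memory we have no formula for the invariant measure. We use the virial identity to construct a Lyapunov function at low energy, and we absorb the wave force into a functional of the past. The same functional handles singular kernels.

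\subsection{Organization of the paper}

Section \ref{sec:results} gives the assumptions and the precise results. Section \ref{sec:moment} contains the Lyapunov estimates, and Section \ref{sec:ergodicity} the proof of mixing. Section \ref{sec:optimal} shows that the conditions are necessary. Well-posedness is proved in the Appendix.

\section{Main results}\label{sec:results}

\subsection{Functional setting}

Measuring time in units of $m$ and length in units of $\sigma\sqrt m$ reduces \eqref{eqn:original} to the case $m=\sigma=1$. In \eqref{form:Coulomb} this replaces $\alpha$ by $\alpha/\sigma^2$. We may also replace $H$ by $H-H(0)$ and $U$ by $U-\la H(0),x\ra\int_0^\infty K$. This changes neither the equation nor the assumptions below. So from now on
\[
m=\sigma=1,\qquad H(0)=0 .
\]

If $G=0$, let $D=\rbb^d$. Otherwise let $D=\rbb^d\setminus\{0\}$ for $d\ge2$ and $D=(0,\infty)$ for $d=1$. We write
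\[
\R^d=D\times\rbb^d,\qquad z=(x,v),\qquad V=U+G,\qquad \En(z)=\tfrac12|v|^2+V(x),\qquad T_0=T(0).
\]
As in \cite{NO}, a state is a pair $X=(z,\eta)$, where the measurable function $\eta:[0,\infty)\to\rbb^d$ records the past positions. Pasts that agree a.e.\ are identified, and they carry the Polish topology of local convergence in measure. Given $X$ and a continuous path $z(\cdot)$ starting at $z$, we put $x(-s)=\eta(s)$ for $s>0$ and
\[
\eta(t;s)=x(t-s),\qquad X(t)=(z(t),\eta(t)).
\]
Define
\[
F(X)=\int_0^\infty H(x-\eta(s))K(s)\,\dd s,\qquad N(X)=\int_0^\infty|H(x-\eta(s))|^2|K(s)|\,\dd s,
\]
with $F=0$ if $N=\infty$. Then $|F|^2\le T_0N$. We abbreviate $F(X(t))$ to $F(t)$, and likewise for other functions of the state. Equation \eqref{eqn:original} becomes
\begin{equation}\label{eqn:droplet}
\dd x=v\,\dd t,\qquad \dd v=\big[-v-\nabla V(x)+F(t)\big]\dd t+\dd W .
\end{equation}
For measures of equal finite mass we write $\|\mu-\tilde\mu\|=\sup_B|\mu(B)-\tilde\mu(B)|$.

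\subsection{Main assumptions and well-posedness}

The next three assumptions are in force throughout.

\begin{assumption}\label{cond:V}
We have $U\in C^2(\rbb^d)$ and $G\in C^2(D)$. There are $a_1>0$ and $q>1$ such that $\la x,\nabla V(x)\ra\ge a_1|x|^q$ for large $|x|$. One of the following holds:
\begin{itemize}
\item[(S)] $G=0$;
\item[(R)] $G(x)\to+\infty$ and $\la x,\nabla G(x)\ra/|x|\to-\infty$ as $x\to0$;
\item[(A)] $d\ge2$ and $G(x)=a\log|x|$ with $a>0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{cond:H}
The function $H$ is Borel and locally bounded, and
\[
|H(y)|^2=o(|y|^p)\quad\text{as }|y|\to\infty,\qquad p=\min\{q,2q-2\}.
\]
In case \textup{(A)}, $H$ is continuous at $0$.
\end{assumption}

\begin{assumption}\label{cond:K}
The kernel $K$ belongs to $L^1((0,\infty);\rbb)$. Either $H$ is bounded, or
\begin{equation}\label{cond:exp}
\int_0^\infty e^{\delta t}|K(t)|\,\dd t<\infty\quad\text{for some }\delta>0 .
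\end{equation}
\end{assumption}

If \eqref{cond:exp} holds, we fix such a $\delta$ and put $L=\infty$. Otherwise we put $\delta=1$ and let $L$ be a finite number, specified in Choice \ref{choice}. Set
\[
h(r)=\sup_{|y|\le2r}|H(y)|^2,\quad k(s)=\int_s^\infty e^{\delta(u-s)}|K(u)|\one_{\{u\le L\}}\dd u,\quad M(\eta)=\int_0^\infty h(|\eta(s)|)k(s)\,\dd s .
\]
Note that $k(s)\le k(0)e^{-\delta s}$, even when $K$ is unbounded. The phase space is
\[
\Xcal=\{(z,\eta):z\in\R^d,\ M(\eta)<\infty\}.
\]
If $H$ is bounded, then so is $M$, and every past is allowed.

\begin{remark}
1. The hypotheses of \cite{NO} imply ours, in case (R) and with \eqref{cond:exp}. (We take the constant $a_4$ of \cite[Assumption 2.6]{NO} to be positive, as in the proofs there.) For small $\delta$ one has $k\le CK$ in that setting, so $\Xcal$ contains the phase space of \cite{NO}.

2. One cannot replace $o$ by $O$ in Assumption \ref{cond:H}. Take $V=|x|^2/2$, $K=e^{-t}$ and $H(y)=6y$. Then $\xi=v+2x-3\int_0^\infty\eta(s)e^{-s}\dd s$ solves $\dd\xi=\xi\,\dd t+\dd W$, so there is no invariant probability measure.
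\end{remark}

Let $(\Fc_t)$ be the canonical filtration on $C([0,\infty);\R^d)$.

\begin{proposition}\label{prop:wellposed}
For every $X\in\Xcal$, equation \eqref{eqn:droplet} has a global weak solution with values in $\R^d$. Its law $\Pb_X$ on $C([0,\infty);\R^d)$ is unique and depends measurably on $X$. Given $\Fc_t$, the path $z(t+\cdot)$ has law $\Pb_{X(t)}$.

If $X$ and $\Xt$ have the same component $z$, then $\Pb_X$ and $\Pb_{\Xt}$ are equivalent on each $\Fc_t$, and
\begin{equation}\label{form:Z}
Z_t:=\frac{\dd\Pb_{\Xt}}{\dd\Pb_X}\Big|_{\Fc_t}=\exp\Big\{\int_0^t\la\tilde F-F,\dd W\ra-\frac12\int_0^t|\tilde F-F|^2\dd s\Big\}.
\end{equation}
Here $F$ and $\tilde F$ are computed along the same path from the two initial pasts, and $W$ is the driving noise under $\Pb_X$.
\end{proposition}

In particular, $X(t)$ is a Markov process on $\Xcal$. We denote its semigroup by $P_t$. We write $\E_X$ for expectation under $\Pb_X$, and $\Pb_X^t$ for the law of $z(t+\cdot)$. For a finite measure $\mu$ on $\Xcal$, the corresponding mixtures are $\Pb_\mu$ and $\Pb^t_\mu$. Finally, let
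\[
\Delta_t(X,\Xt)=\|\Pb^t_X-\Pb^t_{\Xt}\|,
\]
which is nonincreasing in $t$.

\subsection{Ergodicity and its limits}

The main result is the following.

\begin{theorem}\label{thm:mixing}
In case \textup{(A)}, suppose that $a<d/2$. Suppose that \eqref{cond:exp} holds, or that $H$ is bounded and $T\in L^2$. Then $P_t$ has a unique invariant probability measure $\nu$. Moreover, there are a constant $C$ and a function $r(t)\to0$ such that
\begin{equation}\label{ineq:mixing}
\|\Pb^t_X-\Pb_\nu\|\le Ce^{|\En(z)|+CM(\eta)}\,r(t),\qquad X=(z,\eta)\in\Xcal,\ t\ge0 .
\end{equation}
One can take
\begin{enumerate}
\item $r(t)=e^{-ct}$ for some $c>0$, if \eqref{cond:exp} holds;
\item $r(t)=(1+t)^{1/2-\gamma}$, if $H$ is bounded and $T(t)=O(t^{-\gamma})$ with $\gamma>1/2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:observable}
In the setting of Theorem \ref{thm:mixing}, assume \eqref{cond:exp} and let $0<\theta'<2$. There are $c,C>0$ such that every Borel function $f$ on $\R^d$ with $|f|\le1+e^{\theta'\En}$ satisfies
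\[
\Big|\E_Xf(z(t))-\int f\,\dd\nu\Big|\le Ce^{2|\En(z)|+CM(\eta)}e^{-ct},\qquad X\in\Xcal,\ t\ge0 .
\]
\end{corollary}

The range $\theta'<2$ cannot be enlarged, since for $H=0$ the invariant density is proportional to $e^{-2\En}$.

\begin{remark}
Theorem 2.12 of \cite{NO} is stated as a contraction $\mathcal W(P_t\nu_1,P_t\nu_2)\le Ce^{-ct}\mathcal W(\nu_1,\nu_2)$, $t\ge0$, for a particular weighted transport cost $\tilde\varrho_N$. We do not use this formulation, because it fails for \eqref{form:Coulomb} when $d\ge2$ and $0<\alpha<2$.

To see this, let $e_1$ be the first coordinate vector and $X_\pm=(\pm\eps e_1,0,0)$. Joining these states by a half circle gives $\tilde\varrho_N(X_+,X_-)\le C\eps^{(2-\alpha)/4}\eps^{-\alpha/2}$. As $\eps\to0$, the processes $(x(\eps s)/\eps,v(\eps s))_{s\le1}$ converge in probability to the solutions $(y,y')$ of $y''=\alpha y/|y|^2$ started from $(\pm e_1,0)$. So at time $\eps$, with probability tending to one, the positions are $O(\eps)$ and the velocities are a fixed distance apart. Every coupling at that time therefore costs at least $c\eps^{-\alpha/2}$.
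\end{remark}

The next two theorems show that the restrictions on $a$ and $K$ are necessary.

\begin{theorem}\label{thm:collapse}
Consider case \textup{(A)}.
\begin{enumerate}
\item If $a>d/2$, then for every $X\in\Xcal$, $\Pb_X$-almost surely,
\[
\lim_{t\to\infty}\frac{\En(t)}t=\frac d2-a,\qquad\limsup_{t\to\infty}\frac{\log|x(t)|}t=\frac d{2a}-1 .
\]
In particular, there is no invariant probability measure.
\item Let $a=d/2$ and $|H(y)|=o(1/\log(1/|y|))$ as $y\to0$. Suppose that \eqref{cond:exp} holds, or that $H$ is bounded and $T\in L^2$. Then there is no invariant probability measure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:kernel}
Let $H$ be bounded, continuous and not constant, and let $K\ge0$. Suppose that there is a probability measure $\Pb_*$ such that $\|\Pb_X^t-\Pb_*\|\to0$ for every $X\in\Xcal$. Then $T\in L^2$. Moreover, there are $X_1,X_2\in\Xcal$ with the following properties.
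\begin{enumerate}
\item If $T(t)\asymp t^{-\gamma}$ as $t\to\infty$, then $\Delta_t(X_1,X_2)\ge ct^{1/2-\gamma}$ for some $c>0$ and all large $t$.
\item If $\Delta_t(X_1,X_2)$ decays exponentially, then \eqref{cond:exp} holds.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:kernel} concerns the whole future trajectory. It does not exclude a faster rate for the law of $z(t)$ alone, nor weaker forms of ergodicity when $T\notin L^2$.

\section{Moment estimates}\label{sec:moment}

Below, $c$ and $C$ are positive constants that may change from line to line. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

Integrating Assumption \ref{cond:V} along rays gives $V\ge c|x|^q$ for large $|x|$. Hence, for all $\eps,r>0$,
\begin{equation}\label{ineq:basic}
\begin{gathered}
|x|^q\le C(1+\En^+),\qquad h(|x|)\le\eps\En^++C(\eps),\\
|v|^2\le C(r)(1+\En^+)\ \text{ if }|x|\ge r,\qquad |x|^2|v|^2\le C(1+\En^+)\ \text{ if }|x|\le2 .
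\end{gathered}
\end{equation}
In cases (S) and (R), $V$ is bounded below, so $|v|^2\le C(1+\En^+)$ everywhere. In case (A) we have $h(0+)=0$, and the definition of $\En$ gives
\begin{equation}\label{ineq:lowenergy}
|x|\le C\exp\big\{(\En-\tfrac12|v|^2)/a\big\}\qquad\text{if }\En\le0 .
\end{equation}

Our first estimate is deterministic. It takes the place of the condition $K'\le-\delta K$. Let $\eps_L=\|H\|_\infty^2T(L)$ if $L<\infty$, and $\eps_L=0$ if $L=\infty$.

\begin{lemma}\label{lem:memory}
Let $X\in\Xcal$ and let $z(\cdot)$ be a continuous path starting at $z$. Then $M(t)$ is finite and locally absolutely continuous. With $C_0=k(0)+T_0$,
\begin{equation}\label{ineq:memory}
\dot M(t)+\delta M(t)+N(t)\le C_0h(|x(t)|)+\eps_L\qquad\text{for a.e. }t .
\end{equation}
\end{lemma}

\begin{proof}
The function $k$ is absolutely continuous, with $k'=-\delta k-|K|\one_{[0,L]}\le0$. Since $M(t)=\int_{-\infty}^th(|x(s)|)k(t-s)\,\dd s$, Tonelli's theorem gives
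\[
M(t)+\int_0^t\Big[\delta M(s)+\int_0^Lh(|\eta(s;u)|)|K(u)|\,\dd u\Big]\dd s=M(0)+k(0)\int_0^th(|x(s)|)\,\dd s .
\]
Also $|H(x-y)|^2\le h(|x|)+h(|y|)$. Therefore $N\le T_0h(|x|)+\int_0^Lh(|\eta(u)|)|K(u)|\,\dd u+\eps_L$, and \eqref{ineq:memory} follows.
\end{proof}

\begin{choice}\label{choice}
Fix $\theta\in(0,2)$. Choose $\eps_0>0$ with $(\frac12+2\eps_0)\theta^2+\eps_0<\theta$, and put $\lambda=1+T_0/(4\eps_0)$. In case \textup{(A)} with $a\ne d/2$, choose $\beta\le2$ strictly between $1$ and $d/(2a)$, and put
\[
\vartheta=(\beta-1)/4,\qquad c_0=\vartheta\,(d/2-\beta a)>0 .
\]
If \eqref{cond:exp} fails, take $L$ so large that $\lambda\eps_L\le c_0/2$ when $c_0$ is defined, and take $L=1$ otherwise.
\end{choice}

These choices imply $\eps_0<1/2$, $\theta+\eps_0<2$ and $\theta-\eps_0>\theta^2/2$. The sign of $\vartheta$ is that of $d/2-a$.

Let $\Lc_0=\la v,\nabla_x\ra-\la v+\nabla V,\nabla_v\ra+\frac12\Delta_v$. For a $C^2$ function $g$ of $(z,M)$, It\^o's formula reads $\dd g=\Lc g\,\dd t+\la\nabla_vg,\dd W\ra$, where
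\[
\Lc g=\Lc_0g+\la F,\nabla_vg\ra+\dot M\,\partial_Mg .
\]
Inequalities for $\Lc g$ are understood along the solution, for a.e.\ time. For $\phi\in C^2(\R^d)$ we have $\la F,\nabla_v\phi\ra\le\lambda N+\eps_0|\nabla_v\phi|^2$. Together with \eqref{ineq:memory}, this eliminates the wave force:
\begin{equation}\label{ineq:master}
\frac{\Lc e^{\phi+\lambda M}}{e^{\phi+\lambda M}}\le\Lc_0\phi+\big(\tfrac12+\eps_0\big)|\nabla_v\phi|^2+\lambda\big(C_0h(|x|)+\eps_L-\delta M\big).
\end{equation}

We first control high energies, with no restriction on $a$. The correction to the energy is adapted from \cite{MSH,LM,NO}.

\begin{lemma}\label{lem:high}
There is a function $\Psi_1=e^{\phi_1(z)+\lambda M}$ such that
\begin{equation}\label{ineq:Psi1}
|\phi_1-\theta\En|\le\eps_0(1+\En^+),\qquad\Lc\Psi_1\le-\Psi_1+C .
\end{equation}
The function $\Theta=1+\Psi_1+M$ satisfies $\En^++h(|x|)\le C\Theta$ and
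\begin{gather}
P_t\Theta\le Ce^{-ct}\Theta+C,\label{ineq:Theta}\\
\E_X\int_0^1|v(s)|^2\dd s+\sup_{s\le1}\E_X|\En(s)-\En(0)|\le C\Theta(X).\label{ineq:kinetic}
\end{gather}
\end{lemma}

\begin{proof}
Put $\iota=1$ in case (R) and $\iota=0$ otherwise. Let
\[
b(x)=(1+|x|^2)^{(p-q)/2}x-\iota\chi(|x|)\frac x{|x|},\qquad\phi_1=\theta\En+\kappa\la b(x),v\ra .
\]
Since $p\le q$ and the Jacobian matrix of $x/|x|$ is nonnegative, $\la v,\nabla b\,v\ra\le C|v|^2$. Since $p\le2q-2$, we have $|b|^2\le C(1+|x|^p)$. By Assumption \ref{cond:V}, there is a constant $C_1$ such that $\Lambda=\la b,\nabla V\ra+C_1\ge c(1+|x|^p)$. In case (R), $\Lambda\to\infty$ as $x\to0$. By \eqref{ineq:basic}, $|\la b,v\ra|\le C(1+\En^+)$. This gives the first part of \eqref{ineq:Psi1} for small $\kappa>0$.

We have $\Lc_0\En=d/2-|v|^2$ and $\nabla_v\phi_1=\theta v+\kappa b$. By Young's inequality,
\begin{align*}
\Lc_0\phi_1+\big(\tfrac12+\eps_0\big)|\nabla_v\phi_1|^2\le\frac{\theta d}2&-\Big[\theta-\big(\tfrac12+2\eps_0\big)\theta^2-\eps_0-C\kappa\Big]|v|^2\\
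&-\kappa\la b,\nabla V\ra+C\kappa^2|b|^2,
\end{align*}
with $C$ independent of $\kappa$. Fix $\kappa$ small. Since $h(r)=o(r^p)$, inequality \eqref{ineq:master} yields
\[
\Lc\Psi_1\le\big[C-c(|v|^2+\Lambda+M)\big]\Psi_1 .
\]
The function $\Psi_1$ is bounded on each sublevel set of $|v|^2+\Lambda+M$. This proves \eqref{ineq:Psi1}.

By localization and Fatou's lemma, $P_t\Psi_1\le e^{-t}\Psi_1+C$. By \eqref{ineq:basic} and \eqref{ineq:Psi1}, $\En^++h(|x|)\le C(1+\Psi_1)$. Hence $\dot M\le-\delta M+C(1+\Psi_1)$, and \eqref{ineq:Theta} follows. Integrating \eqref{ineq:memory} also gives $\E_X\int_0^1N\,\dd s\le C\Theta(X)$.

The bound on $\E_X\int_0^1|v|^2\dd s$ is now immediate in cases (S) and (R). In case (A), let
\begin{equation}\label{form:w}
w=\chi(|x|)\la x,v\ra,\qquad\text{so that}\qquad|w|\le C\sqrt{1+\En^+}.
\end{equation}
Since $\la x,\nabla V\ra=a+\la x,\nabla U\ra$, the bounds \eqref{ineq:basic} give
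\[
\Lc w=\chi|v|^2+\chi'\frac{\la x,v\ra^2}{|x|}+\chi\la x,F-v-\nabla V\ra\ge|v|^2-C(1+\En^++N).
\]
As $\nabla_vw$ is bounded, we may integrate and take expectations. This gives the first bound in \eqref{ineq:kinetic}. In all cases, the second bound then follows from
\begin{equation}\label{eqn:energy}
\dd\En=\big(\tfrac d2-|v|^2+\la v,F\ra\big)\dd t+\la v,\dd W\ra .
\end{equation}
This completes the proof.
\end{proof}

Next we treat low energies. In case (A) we have the virial identity
\begin{equation}\label{eqn:virial}
\dd\la x,v\ra=\big(|v|^2-a+\la x,F-v-\nabla U\ra\big)\dd t+\la x,\dd W\ra .
\end{equation}
Adding it to \eqref{eqn:energy} cancels $|v|^2$ and leaves the constant $d/2-a$. This is the source of the threshold.

\begin{lemma}\label{lem:low}
In case \textup{(A)} with $a\ne d/2$, let $\Psi_2=\exp\{-\vartheta(\En+\beta w)+\lambda M\}$. There is $r_0\in(0,1)$ such that $\Lc\Psi_2\le-\frac14c_0\Psi_2$ whenever $|x|\le r_0$.
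\end{lemma}

\begin{proof}
Let $\phi=-\vartheta(\En+\beta w)$ and $|x|\le1$. Since $\vartheta(\beta-1)=4\vartheta^2$,
\[
\Lc_0\phi=-4\vartheta^2|v|^2-c_0+\vartheta\beta\la x,v+\nabla U\ra,\qquad|\nabla_v\phi|^2\le2\vartheta^2|v|^2+C|x|^2 .
\]
By \eqref{ineq:master} and Choice \ref{choice},
\[
\Lc\Psi_2/\Psi_2\le-2\vartheta^2|v|^2-\tfrac12c_0+C|x|(1+|v|)+\lambda C_0h(|x|).
\]
Since $h(0+)=0$, the right-hand side is at most $-c_0/4$ for small $|x|$, uniformly in $v$.
\end{proof}

For $R>0$, define
\[
A_R=\{X\in\Xcal:|\En(z)|+M(\eta)\le R\}.
\]

\begin{lemma}\label{lem:Lyapunov}
In case \textup{(A)}, suppose that $a<d/2$. There is a function $\Psi$ on $\Xcal$ such that
\begin{equation}\label{ineq:Lyapunov}
1+\Psi_1\le\Psi\le Ce^{2|\En|+\lambda M},\qquad P_t\Psi\le e^{-ct}\Psi+C .
\end{equation}
Each sublevel set of $\Psi$ is contained in some $A_R$.
\end{lemma}

\begin{proof}
In cases (S) and (R), $\En$ is bounded below and we take $\Psi=1+\Psi_1$.

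In case (A) we have $\vartheta>0$. On $\{|x|\ge r_0\}$ the energy is bounded below. There \eqref{ineq:master} and \eqref{ineq:basic} give $\Lc\Psi_2\le C(1+\En^+)\Psi_2$, while \eqref{form:w} and \eqref{ineq:Psi1} give
\[
(1+\En^+)\Psi_2\le C(1+\En^+)e^{\lambda M}\le C\Psi_1 .
\]
With Lemma \ref{lem:low}, we obtain $\Lc\Psi_2\le-\frac14c_0\Psi_2+C_2\Psi_1$ everywhere, for some $C_2>0$. So $\Psi=1+(C_2+1)\Psi_1+\Psi_2$ satisfies $\Lc\Psi\le-c\Psi+C$. This gives the bound on $P_t\Psi$, and the upper bound on $\Psi$ follows from \eqref{ineq:Psi1} and \eqref{form:w}. Finally, $\Psi_1$ controls $|\En|+M$ when $\En\ge0$, and $\Psi_2$ controls it when $\En\le0$.
\end{proof}

If $\nu$ is an invariant probability measure, then $\int(\Theta\wedge n)\,\dd\nu\le\int((Ce^{-ct}\Theta+C)\wedge n)\,\dd\nu$. Letting $t\to\infty$ and then $n\to\infty$, and using \eqref{ineq:kinetic}, we get
\begin{equation}\label{ineq:nu}
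\int(\Theta+|v|^2)\,\dd\nu<\infty .
\end{equation}
In the same way, $\int\Psi\,\dd\nu<\infty$ in the setting of Lemma \ref{lem:Lyapunov}.

\section{Ergodicity}\label{sec:ergodicity}

We first compare two solutions that differ only in their pasts. We then show that two solutions reach the same position and velocity with positive probability. These facts and Lemma \ref{lem:Lyapunov} lead to a renewal inequality, from which all the rates follow.

\subsection{Coupling of two pasts}

Suppose that $X$ and $\Xt$ have the same $z$, and that their pasts agree on $[0,\ell]$ for some $\ell\ge0$. Along a common path, the integrands defining $F(t)$ and $\tilde F(t)$ agree for $s\le t+\ell$. By the Cauchy--Schwarz inequality, for a.e.\ $t$,
\begin{equation}\label{ineq:F}
|F(t)-\tilde F(t)|^2\le2T(t+\ell)\big(N(t)+\tilde N(t)\big).
\end{equation}
If $H$ is bounded, we also have $|F(t)-\tilde F(t)|\le2\|H\|_\infty T(t)$. Lemma \ref{lem:memory} applies to both pasts along the common path, so by \eqref{ineq:Theta},
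\begin{equation}\label{ineq:N}
\E_X\int_0^t(N+\tilde N)\,\dd s\le C(1+t)\big(\Theta(X)+M(\Xt)\big).
\end{equation}

Put $t_0=0$. For $j\ge1$ we define times $t_j$ and numbers $\omega_j$ in three regimes.
\begin{itemize}
\item[(I)] If \eqref{cond:exp} holds, let $t_j=2^j$ and $\omega_j=e^{-\delta t_j/8}$.
\item[(II)] If $H$ is bounded and $T(t)=O(t^{-\gamma})$ with $\gamma>1/2$, let $t_j=2^j$ and $\omega_j=t_j^{1/2-\gamma}$.
\item[(III)] If $H$ is bounded and $T\in L^2$, choose $t_j\uparrow\infty$ with $\int_{t_j}^\infty T^2\le4^{-j}$, and let $\omega_j=2^{-j}$.
\end{itemize}
In each regime, $\omega_j\le1$ and $\sum_j\sqrt{\omega_j}<\infty$.

\begin{lemma}\label{lem:block}
In each regime, for every $R>0$ there are $C,\eps_1>0$ with the following property. Let $X,\Xt\in A_R$ have the same $z$. Then there are measures $\mu_j\le P_{t_j}(X,\cdot)$ and $\tilde\mu_j\le P_{t_j}(\Xt,\cdot)$, of equal mass $m_j$, such that
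\[
m_j\le C\omega_j,\qquad\sum_{j\ge1}m_j\le1-\eps_1,
\]
and, whenever $t\ge t_J$,
\begin{equation}\label{ineq:block}
\Delta_t(X,\Xt)\le\sum_{j=1}^J\big\|\Pb^{t-t_j}_{\mu_j}-\Pb^{t-t_j}_{\tilde\mu_j}\big\|+\sum_{j>J}m_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_j=\E_X\int_{t_{j-1}}^{t_j}|F-\tilde F|^2\dd s$. In regime (I), \eqref{ineq:F} and \eqref{ineq:N} give $I_j\le Ct_je^{-\delta t_{j-1}}$. In the other regimes, $I_j\le C\int_{t_{j-1}}^\infty T^2$. Thus $I_j\le C\omega_j^2$ in all of them. Put $\rho_j=Z_{t_j}/Z_{t_{j-1}}$, with $Z$ as in \eqref{form:Z}. By It\^o's isometry,
\begin{equation}\label{ineq:log}
\E_X|\log\rho_j|\le\sqrt{I_j}+\tfrac12I_j\le C\omega_j .
\end{equation}

For $0\le j\le\infty$, define
\[
\Pi_j=\prod_{i=1}^j(1\wedge\rho_i),\qquad\tilde\Pi_j=\prod_{i=1}^j(1\wedge\rho_i^{-1}).
\]
For finite $j$ we have $\Pi_j=Z_{t_j}\tilde\Pi_j$, so the measures $\Pi_j\Pb_X$ and $\tilde\Pi_j\Pb_{\Xt}$ agree on $\Fc_{t_j}$. Letting $j\to\infty$ shows that $\Pi_\infty\Pb_X=\tilde\Pi_\infty\Pb_{\Xt}$ on every $\Fc_s$, and hence on all Borel sets. Therefore
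\begin{equation}\label{eqn:decomposition}
\Pb_X-\Pb_{\Xt}=\sum_{j\ge1}\Big[(\Pi_{j-1}-\Pi_j)\Pb_X-(\tilde\Pi_{j-1}-\tilde\Pi_j)\Pb_{\Xt}\Big].
\end{equation}

The two measures in the $j$th bracket are nonnegative and have the same mass $m_j$. Let $\mu_j$ and $\tilde\mu_j$ be the laws of $X(t_j)$ and $\Xt(t_j)$ under them. Their densities are $\Fc_{t_j}$-measurable and at most one. So \eqref{ineq:block} follows from \eqref{eqn:decomposition} and the Markov property. By \eqref{ineq:log}, $m_j\le\E_X(1-\rho_j)^+\le C\omega_j$. Finally, by Jensen's inequality,
\[
1-\sum_jm_j=\E_X\Pi_\infty\ge\exp\Big\{-\sum_j\E_X|\log\rho_j|\Big\}\ge\exp\Big\{-C\sum_j\omega_j\Big\}=:\eps_1 .\qedhere
\]
\end{proof}

The same comparison produces invariant measures without a Feller property. The next lemma uses only the standing assumptions.

\begin{lemma}\label{lem:existence}
If $\Pb^t_X$ converges in total variation as $t\to\infty$ for some $X\in\Xcal$, then $P_t$ has an invariant probability measure.
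\end{lemma}

\begin{proof}
The limit $\Pb_*$ is shift invariant, so it extends to the law of a stationary process $(z^*(t))_{t\in\rbb}$. Let $\nu$ be the law of $X^*=(z^*(0),x^*(-\cdot))$. By \eqref{ineq:Theta}, $\E h(|x^*(0)|)<\infty$. Since $k$ is integrable, $\E M(X^*)<\infty$, and thus $\nu(\Xcal)=1$.

Let $f$ be a Borel function of $(z,\eta|_{[0,n]})$ with $|f|\le1$. Let $s\ge0$ and $\ell\ge n$. Suppose that $Y$ and $\Yt$ have the same $z$ and the same past on $[0,\ell]$, and that $\Theta(Y)+M(\Yt)\le R$. Along a common path, $f(Y(s))=f(\Yt(s))$. By \eqref{form:Z}, \eqref{ineq:F} and \eqref{ineq:N},
\[
|P_sf(Y)-P_sf(\Yt)|\le2\E_Y(1-Z_s)^+\le2\E_Y|\log Z_s|\le C(R,s)\sqrt{T(\ell)} .
\]
We can couple $X(t)$ and $X^*$ so that they have the same $z$ and the same past on $[0,\ell]$, except with probability $\|\Pb_X^{t-\ell}-\Pb_*\|$. Using \eqref{ineq:Theta} and Markov's inequality, we find
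\[
\limsup_{t\to\infty}\Big|P_{t+s}f(X)-\int P_sf\,\dd\nu\Big|\le C(R,s)\sqrt{T(\ell)}+C/R .
\]
Let $\ell\to\infty$ and then $R\to\infty$. It follows that $\int P_sf\,\dd\nu=\lim_{t\to\infty}P_tf(X)$, which does not depend on $s$. Such functions $f$ determine a measure on $\Xcal$, so $\nu$ is invariant.
\end{proof}

\subsection{Irreducibility}

In case (A), the set $A_R$ contains states that are arbitrarily close to the origin and arbitrarily fast. The estimate \eqref{ineq:kinetic} shows that the walker soon leaves them. The next proposition holds for every value of $a$.

\begin{proposition}\label{prop:irreducible}
For every $R>0$ there is $R'>0$ with the following property. For each $\eps\in(0,1]$, there are $c>0$ and a probability measure $\pi$ on $\{|x-\eps e_1|\le\eps/2,\ |v|\le1\}$ such that any two states $X,\Xt\in A_R$ admit a time $s\in[1,2]$ with
\begin{equation}\label{ineq:irreducible}
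\Pb_Y\big(z(s)\in B,\ M(s)\le R'\big)\ge c\,\pi(B)^2
\end{equation}
for $Y\in\{X,\Xt\}$ and all Borel sets $B$.
\end{proposition}

\begin{proof}
By \eqref{ineq:Theta} and \eqref{ineq:kinetic}, $\int_0^1\E_Y[|v|^2+|\En|+M](s)\,\dd s\le R_1$ for all $Y\in A_R$, with $R_1=R_1(R)$. So there is $s_0\in[0,1]$ at which the integrand is at most $2R_1$ for both $Y=X$ and $Y=\Xt$. With probability at least $1/2$, we then have $M(s_0)\le4R_1$ and
\[
z(s_0)\in\mathcal K:=\{z\in\R^d:|v|^2+|\En|\le4R_1\}.
\]
The set $\mathcal K$ is compact. By the Markov property, it suffices to prove \eqref{ineq:irreducible} with $s=1$ for all $Y=(z,\eta)$ with $z\in\mathcal K$ and $M(\eta)\le4R_1$.

For $z\in\mathcal K$, choose a $C^2$ curve $\xi:[0,\frac12]\to D$ such that $(\xi,\dot\xi)$ goes from $z$ to $(e_1,0)$. This is possible because $D$ is open and connected. Small perturbations of one curve serve all nearby $z$. By compactness, the curves can be taken bounded in $C^2$ and contained in one compact subset of $D$. On $[\frac12,1]$, continue along the segment from $e_1$ to $\eps e_1$ by a fixed smooth curve with zero velocity at both ends. Then $|\xi|\le R_2$, where $R_2$ depends on neither $z$ nor $\eps$. Choose $r\in(0,\eps/2]$ such that the closed $r$-neighborhoods of all these curves lie in one compact subset of $D$.

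Under $\Pb_Y$,
\[
v(t)-\dot\xi(t)=W(t)+\int_0^tu\,\dd s,\qquad u=-v-\nabla V(x)+F-\ddot\xi .
\]
Let $\tau=1\wedge\inf\{t:|v(t)-\dot\xi(t)|=r\}$. Up to time $\tau$ we have $|x-\xi|\le r$. By \eqref{ineq:memory}, $\int_0^\tau|u|^2\dd s\le C_3$ for a deterministic constant $C_3$ independent of $Y$, and
\[
M(\tau)\le R':=4R_1+C_0h(R_2+1)+\eps_L .
\]
Let $\Pb'$ have density $\exp\{-\int_0^\tau\la u,\dd W\ra-\frac12\int_0^\tau|u|^2\dd s\}$ with respect to $\Pb_Y$. This density has second moment at most $e^{C_3}$. Under $\Pb'$, the process $v-\dot\xi$ coincides with a Brownian motion $W'$ up to time $\tau$.

Let $c_r>0$ be the probability of $\{\sup_{[0,1]}|W'|<r\}$. Let $\pi$ be the law of $(\eps e_1+\int_0^1W'\dd s,\,W'(1))$ conditioned on this event. Neither depends on $Y$. By the Cauchy--Schwarz inequality,
\[
c_r^2\pi(B)^2\le\Pb'\big(z(1)\in B,\ M(1)\le R'\big)^2\le e^{C_3}\Pb_Y\big(z(1)\in B,\ M(1)\le R'\big).\qedhere
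\]
\end{proof}

\subsection{Proof of the mixing results}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Fix one of the regimes (I)--(III). As in the proof of Harris' theorem in \cite{HM}, we give the Lyapunov function a small weight. For $\varrho\in(0,1)$ to be chosen, let
\[
S(X,\Xt)=\sqrt{\Psi(X)}+\sqrt{\Psi(\Xt)},\qquad\Gamma(t)=\sup_{X,\Xt}\frac{\Delta_t(X,\Xt)}{1+\varrho S(X,\Xt)} .
\]
The function $\Gamma$ is nonincreasing and at most one. If $\mu$ and $\tilde\mu$ have equal mass $m_0$, the product coupling gives
\begin{equation}\label{ineq:mixture}
\|\Pb^t_\mu-\Pb^t_{\tilde\mu}\|\le\Big(m_0+\varrho\int\sqrt\Psi\,\dd(\mu+\tilde\mu)\Big)\Gamma(t).
\end{equation}

\emph{Step 1: large $S$.} By \eqref{ineq:Lyapunov} and Jensen's inequality, $P_t\sqrt\Psi\le e^{-ct/2}\sqrt\Psi+C$. So there are $R_0>0$ and $\lambda_0<1$ such that $P_1\sqrt\Psi(X)+P_1\sqrt\Psi(\Xt)\le\lambda_0S$ whenever $S=S(X,\Xt)\ge R_0$. For such pairs and $t\ge1$, \eqref{ineq:mixture} yields
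\begin{equation}\label{ineq:large}
\frac{\Delta_t(X,\Xt)}{1+\varrho S}\le\frac{1+\varrho\lambda_0R_0}{1+\varrho R_0}\,\Gamma(t-1).
\end{equation}

\emph{Step 2: small $S$.} If $S(X,\Xt)<R_0$, then both states lie in a fixed set $A_R$. Apply Proposition \ref{prop:irreducible} with $\eps=1$. For every Borel set $B$,
\[
\Pb_X(z(s)\in B)-\Pb_{\Xt}(z(s)\in B)\le1-c\pi(B^c)^2-c\pi(B)^2\le1-c/2 .
\]
Hence there is a coupling $(Y,\Yt)$ of $P_s(X,\cdot)$ and $P_s(\Xt,\cdot)$ whose $z$-components agree with probability at least $c/2$. By \eqref{ineq:Lyapunov} and Markov's inequality, there are $R_3,\eps_2>0$, independent of the pair, such that
\[
\mathcal G=\{Y\text{ and }\Yt\text{ have the same }z\text{ and lie in }A_{R_3}\}
\]
has probability at least $\eps_2$.

We have $\Delta_t(X,\Xt)\le\E\Delta_{t-s}(Y,\Yt)$. Put $s_j=t_j+2$, and let $1\le J_0\le J$ and $t\ge s_J$. Off $\mathcal G$ we use
\[
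\Delta_{t-s}(Y,\Yt)\le\big(1+\varrho S(Y,\Yt)\big)\Gamma(t-2),
\]
where $\E S(Y,\Yt)\le C$. On $\mathcal G$ we apply Lemma \ref{lem:block}. The Cauchy--Schwarz inequality and \eqref{ineq:Lyapunov} give $\int\sqrt\Psi\,\dd(\mu_j+\tilde\mu_j)\le C\sqrt{m_j}$. So on $\mathcal G$, by \eqref{ineq:mixture},
\[
\Delta_{t-s}(Y,\Yt)\le\sum_{j=1}^J\big(m_j+C\varrho\sqrt{\omega_j}\big)\Gamma(t-s_j)+C\sum_{j>J}\omega_j .
\]
Bound $\Gamma(t-2)$ and $\Gamma(t-s_j)$, $j\le J_0$, by $\Gamma(t-s_{J_0})$, and take expectations. This gives
\begin{equation}\label{ineq:small}
\Delta_t(X,\Xt)\le(1-\eps_1\eps_2+C\varrho)\Gamma(t-s_{J_0})+C\sum_{J_0<j\le J}\sqrt{\omega_j}\,\Gamma(t-s_j)+C\sum_{j>J}\omega_j,
\end{equation}
where $C$, $\eps_1$ and $\eps_2$ do not depend on $\varrho$, $J_0$ or $J$.

\emph{Step 3: the renewal inequality.} Fix $\varrho$ with $C\varrho<\eps_1\eps_2$, and then fix $J_0$ large. By \eqref{ineq:large} and \eqref{ineq:small}, there are numbers $0\le n_j\le C\sqrt{\omega_j}$ with $\sum_{j\ge J_0}n_j<1$ such that
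\begin{equation}\label{ineq:renewal}
\Gamma(t)\le\sum_{j=J_0}^Jn_j\Gamma(t-s_j)+C\sum_{j>J}\omega_j,\qquad J\ge J_0,\ t\ge s_J .
\end{equation}
Letting $t\to\infty$ and then $J\to\infty$ shows that $\Gamma(t)\to0$ in all three regimes.

To obtain the rates, let $\eps>0$ and set
\begin{align*}
r(t)&=e^{-\eps t},&g(s)&=e^{\eps s}&&\text{in regime (I)},\\
r(t)&=(1+\eps t)^{1/2-\gamma},&g(s)&=\min\{2,1+\eps s\}^{\gamma-1/2}&&\text{in regime (II)}.
\end{align*}
Then $r(t-s)\le g(s)r(t)$ for $0\le s\le t/2$. By dominated convergence, we can fix $\eps\le\delta/32$ so small that $\bar n=\sum_jn_jg(s_j)<1$. For $t\ge2s_{J_0}$, let $J$ be the largest index with $s_J\le t/2$. Then $t_{J+1}>t/2-2$, so $\sum_{j>J}\omega_j\le Cr(t)$. By \eqref{ineq:renewal}, the finite quantity $\bar\Gamma(t)=\sup_{s\le t}\Gamma(s)/r(s)$ satisfies $\bar\Gamma(t)\le\bar n\bar\Gamma(t)+C$. Hence $\Gamma\le Cr$. In regime (III) we take $r=\Gamma$.

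\emph{Step 4: conclusion.} By \eqref{ineq:mixture} and \eqref{ineq:Lyapunov},
\[
\sup_{s\ge0}\|\Pb_X^{t+s}-\Pb_X^t\|\le C\sqrt{\Psi(X)}\,\Gamma(t).
\]
So $\Pb^t_X$ converges in total variation, and Lemma \ref{lem:existence} provides an invariant probability measure. Any such measure $\nu$ integrates $\Psi$ and satisfies $\Pb^t_\nu=\Pb_\nu$. Thus \eqref{ineq:mixture} gives
\begin{equation}\label{ineq:final}
\|\Pb_X^t-\Pb_\nu\|\le C\sqrt{\Psi(X)}\,r(t),
\end{equation}
which implies \eqref{ineq:mixing} and determines $\Pb_\nu$. If $f$ is a bounded Borel function of $(z,\eta|_{[0,n]})$, then $f(X(n))$ depends only on the path on $[0,n]$. Its mean under $\Pb_\nu$ is $\int f\,\dd\nu$. Hence $\nu$ is unique.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:observable}]
In Choice \ref{choice}, take $\theta$ with $\theta^2/2>\theta'$. By \eqref{ineq:Psi1} and \eqref{ineq:Lyapunov}, $|f|^{l}\le C\Psi$ for some $l>1$. By H\"older's inequality,
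\[
\Big|\E_Xf(z(t))-\int f\,\dd\nu\Big|\le C\|\Pb^t_X-\Pb_\nu\|^{1-1/l}\Big(P_t\Psi(X)+\int\Psi\,\dd\nu\Big)^{1/l}.
\]
By \eqref{ineq:final} and \eqref{ineq:Lyapunov}, this is at most $C\Psi(X)e^{-ct}$.
\end{proof}

\section{Optimality of the conditions}\label{sec:optimal}

\subsection{Strong attraction}

\begin{proof}[Proof of Theorem \ref{thm:collapse}, part 1]
Here $\vartheta<0$, so $\Psi_2=\exp\{|\vartheta|(\En+\beta w)+\lambda M\}$. By \eqref{form:w}, there is $c_1>0$ with $\Psi_2\ge c_1$ on $\{|x|\ge r_0\}$. For the same reason, $\Psi_2\to0$ forces $\En\to-\infty$. Let $\mathcal C$ be the event $\{\En(t)\to-\infty\}$.

First suppose that $\Psi_2(X)\le c_1/2$, and let $\tau$ be the first time that $|x|=r_0$. By Lemma \ref{lem:low}, $e^{c_0(t\wedge\tau)/4}\Psi_2(t\wedge\tau)$ is a nonnegative supermartingale. Hence $\Pb_X(\tau<\infty)\le1/2$, and $\Psi_2(t)\to0$ a.s.\ on $\{\tau=\infty\}$. So $\Pb_X(\mathcal C)\ge1/2$.

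Next suppose that $\En^++M\le R$. Then either $\Psi_2(X)\le c_1/2$, or $X\in A_{R_1}$ for some $R_1=R_1(R)$. In the second case, apply Proposition \ref{prop:irreducible}. As $R'$ does not depend on $\eps$, we can take $\eps$ so small that $\Psi_2\le c_1/2$ whenever $|x|\le2\eps$, $|v|\le1$ and $M\le R'$. By the Markov property,
\begin{equation}\label{ineq:C}
\inf\{\Pb_X(\mathcal C):\En^++M\le R\}>0\qquad\text{for every }R .
\end{equation}

Now let $X$ be arbitrary. By \eqref{ineq:Theta} and Fatou's lemma, $\liminf_{n\to\infty}(\En^++M)(n)<\infty$ a.s. By L\'evy's zero--one law, $\Pb_{X(n)}(\mathcal C)\to\one_{\mathcal C}$ a.s. In view of \eqref{ineq:C}, $\Pb_X(\mathcal C)=1$.

It remains to find the rates. By \eqref{ineq:lowenergy}, $|x(t)|(1+|v(t)|)\to0$ a.s. By \eqref{ineq:memory}, $\limsup t^{-1}\int_0^t|F|^2\dd s\le T_0\eps_L$. If $L<\infty$, we may apply Lemma \ref{lem:memory} with arbitrarily large $L$. So in all cases $\int_0^t|F|^2\dd s=o(t)$. A continuous local martingale with quadratic variation $O(t)$ is a.s.\ $o(t)$. Hence \eqref{eqn:virial} gives
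\[
\int_0^t|v|^2\dd s=at+o(t),
\]
and then \eqref{eqn:energy} gives $\En(t)=(d/2-a)t+o(t)$. Finally, $a\log|x|=\En-\frac12|v|^2-U(x)$ and $\liminf|v(t)|^2\le a$. This yields the second limit.
\end{proof}

At $a=d/2$ the constant drift of the energy vanishes. We therefore use its square, in the manner of Lamperti's criteria \cite{La}.

\begin{proof}[Proof of Theorem \ref{thm:collapse}, part 2]
\emph{Step 1.} We need a function $\bar M$ of the past, with $0\le\bar M\le C(1+M)$, such that along paths
\begin{equation}\label{ineq:Mbar}
\tfrac{\dd}{\dd t}\bar M\le Ch(|x|)-|F|^2 .
\end{equation}
Under \eqref{cond:exp}, take $\bar M=T_0M$. Otherwise $H$ is bounded and $T\in L^2$. Put $g(t)=\sqrt{h(|x(t)|)}$, $\varpi(u)=1+\int_0^u|K|$, and
\[
B(t,r)=\int_{-\infty}^tg(s)|K(r-s)|\,\dd s,\qquad\bar M(t)=2\int_t^\infty B(t,r)^2\varpi(r-t)\,\dd r .
\]
Since $B(t,r)\le CT(r-t)$, this is a bounded function of $\eta(t)$. The integrand is absolutely continuous in $t\le r$, with derivative
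\[
\big[2g(t)B(t,r)\varpi(r-t)-B(t,r)^2\big]|K(r-t)|\le(1+T_0)^2g(t)^2|K(r-t)| .
\]
By Fubini's theorem, $\bar M$ is absolutely continuous and $\frac{\dd}{\dd t}\bar M\le-2B(t,t)^2+Cg(t)^2$. Since $|F(t)|\le T_0g(t)+B(t,t)$, we obtain \eqref{ineq:Mbar}.

\emph{Step 2.} Let $u=-\En$ and $\psi=u^2-(2u+\frac12)\la x,v\ra$. In this step, $o(1)$ denotes a quantity that tends to zero as $u\to\infty$, uniformly in the state. By \eqref{ineq:lowenergy}, the product of $|x|$ with any polynomial in $u$ and $|v|$ is $o(1)$. By the hypothesis on $H$, also $u^2h(|x|)=o(1)$. Since $a=d/2$,
\[
\Lc_0u^2=2u(|v|^2-a)+|v|^2,\qquad\Lc_0\big[(2u+\tfrac12)\la x,v\ra\big]=(2u+\tfrac12)(|v|^2-a)+o(1).
\]
Moreover, $\psi=u^2+o(1)$ and $\nabla_v\psi=-2uv+o(1)$. So for large $u$,
\[
\Lc_0\psi=\tfrac12(|v|^2+a)+o(1),\qquad|\nabla_v\psi|^2\le\psi\big(5|v|^2+o(1)\big).
\]
Let $Q=\psi e^{-5\bar M}$, and write $\Lc Q$ for its drift. We use \eqref{ineq:Mbar} and the bound $|\la F,\nabla_v\psi\ra|\le5\psi|F|^2+|\nabla_v\psi|^2/(20\psi)$. For some large $u_0$ and all $u\ge u_0$, they give
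\[
e^{5\bar M}\Lc Q\ge\Lc_0\psi-\frac{|\nabla_v\psi|^2}{20\psi}-C\psi h(|x|)\ge\frac a4 .
\]
Now multiply $\psi$ by a smooth cutoff in $u$ that equals $0$ for $u\le u_0-1$ and $1$ for $u\ge u_0$. Then $Q\ge0$, and $Q$ is bounded by some $Q_0$ on $\{u\le u_0\}$. Consequently,
\begin{equation}\label{ineq:Q}
\Lc Q\ge\tfrac a4e^{-5\bar M}\quad\text{and}\quad|\nabla_vQ|^2\le CQ(1+|v|^2)\qquad\text{on }\{Q>Q_0\}.
\end{equation}

\emph{Step 3.} Suppose that $\nu$ is an invariant probability measure. For $n>Q_0+2$, define a bounded smooth function $f_n$ by
\[
f_n(0)=0,\qquad f_n'(s)=\big(1-\chi(s-Q_0)\big)\chi(s/n).
\]
Then $f_n'\ge\one_{[Q_0+2,n]}$ and $f_n''\ge-\frac Cn\one_{[n,2n]}$. Apply It\^o's formula to $f_n(Q)$ on $[0,1]$, for the solution started from $\nu$. By \eqref{ineq:Q} and \eqref{ineq:nu}, the stochastic integral is a martingale and the second-order term is integrable. Stationarity and \eqref{ineq:Q} give
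\[
\frac a4\int_{\{Q_0+2\le Q\le n\}}e^{-5\bar M}\dd\nu\le C\int_{\{Q\ge n\}}(1+|v|^2)\,\dd\nu .
\]
The right-hand side tends to zero by \eqref{ineq:nu}. Thus $\nu(Q\ge Q_0+2)=0$. Since $Q(t)$ is continuous, for $\nu$-a.e.\ $X$ we have $\sup_tQ(t)\le Q_0+2$, $\Pb_X$-a.s.

On the other hand, every $X$ lies in some $A_R$. Proposition \ref{prop:irreducible}, with $\eps$ small, shows that $Q(s)>Q_0+2$ with positive probability for some $s\in[1,2]$. This is a contradiction.
\end{proof}

\subsection{Slowly decaying kernels}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $\mu$ be the law of $z(0)$ under $\Pb_*$, and let $x_0$ be in the support of its position marginal. Choose $y_1,y_2$ with $H(x_0-y_1)\ne H(x_0-y_2)$. The continuous function
\[
\bar H(x)=H(x-y_1)-H(x-y_2)
\]
then satisfies $\int|\bar H|\,\dd\mu>0$. Let $X_1$ and $X_2$ have the same $z$ and the constant pasts $y_1$ and $y_2$. Write $\Delta(t)=\Delta_t(X_1,X_2)$, so that $\Delta(t)\to0$. Under $\Pb_{X_i}$,
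\begin{equation}\label{form:Fi}
F(u)=\int_0^uH(x(u)-x(r))K(u-r)\,\dd r+T(u)H(x(u)-y_i).
\end{equation}

\emph{Step 1: a test between the two pasts.} Let $0<t\le s<s'$ be such that $\tau=(\int_s^{s'}T^2)^{1/2}\in(0,1]$. Let $\mathbf e=\bar H/|\bar H|$ where $\bar H\ne0$, and $\mathbf e=e_1$ elsewhere. Define
\begin{gather*}
F_t(u)=\int_t^uH(x(u)-x(r))K(u-r)\,\dd r,\\
\Xi=\frac1\tau\int_s^{s'}T(u)\Big\la\mathbf e(x),\ \dd v+\big[v+\nabla V(x)-F_t(u)-T(u)H(x-y_2)\big]\dd u\Big\ra .
\end{gather*}
The two laws are equivalent on $\Fc_{s'}$. So $\Xi$ has a version common to both that depends only on the path after time $t$. By \eqref{form:Fi}, under $\Pb_{X_i}$,
\[
\Xi=\mathcal N+\one_{\{i=1\}}\tau Y+\mathcal O,\qquad Y=\frac1{\tau^2}\int_s^{s'}T(u)^2|\bar H(x(u))|\,\dd u .
\]
Here $\mathcal N=\tau^{-1}\int_s^{s'}T\la\mathbf e,\dd W\ra$ is standard normal, since the integrand has deterministic length. The remainder $\mathcal O$ comes from the path on $[0,t]$, and
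\[
|\mathcal O|\le\frac{\|H\|_\infty}\tau\int_s^{s'}T(u)\big(T(u-t)-T(u)\big)\dd u\le\frac{\|H\|_\infty}\tau\,t\,T(s-t)^2 .
\]

We have $0\le Y\le2\|H\|_\infty$. There is $s_*$ such that $\E_{X_1}Y\ge\frac12\int|\bar H|\,\dd\mu$ whenever $s\ge s_*$. So there is a constant $b_0$ with $\E_{X_1}[Y;|\mathcal N|\le b_0]\ge\frac14\int|\bar H|\,\dd\mu$ for all such $s$. The function $\tanh$ is increasing, and its derivative is bounded below on bounded sets. Hence
\[
\E_{X_1}\big[\tanh(\mathcal N+\tau Y)-\tanh\mathcal N\big]\ge c\tau .
\]
Comparing the means of $\tanh\Xi$ under the two laws, we obtain
\begin{equation}\label{ineq:lower}
2\Delta(t)\ge c\tau-\frac{C\,t\,T(s-t)^2}\tau,\qquad s\ge\max\{t,s_*\},
\end{equation}
with $c$ and $C$ independent of $t$, $s$ and $s'$.

If $T\notin L^2$, we can take $\tau=1$ for every $s$. Letting $s\to\infty$ gives $\Delta(t)\ge c/2$ for all $t$, a contradiction. So $T\in L^2$.

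If $T(t)\asymp t^{-\gamma}$, then $\gamma>1/2$. Take $s=At$ and $s'=2At$, with $A\ge2$ and $t$ large. Then $\tau^2\asymp(At)^{1-2\gamma}$ and $tT(s-t)^2\le C\tau^2/A$, with constants independent of $A$. For $A$ large, \eqref{ineq:lower} gives $\Delta(t)\ge c\tau/4$. This proves part 1.

\emph{Step 2: exponential rates.} Suppose that $\Delta(t)\le Ce^{-ct}$. Choose $\varphi\in C_c^\infty(D;\rbb^d)$ with $\int\la\varphi,\bar H\ra\,\dd\mu>0$. For large $R$, the function $g(z)=\la\varphi(x),v\ra\chi(|v|/R)$ satisfies $c_2:=\int\la\nabla_vg,\bar H\ra\,\dd\mu>0$. As $u\to\infty$,
\[
\E_{X_1}\big\la\nabla_vg(z(u)),H(x(u)-y_1)\big\ra-\E_{X_2}\big\la\nabla_vg(z(u)),H(x(u)-y_2)\big\ra\to c_2 .
\]

Apply It\^o's formula to $g$ on $[t,t+1]$ under both laws, insert \eqref{form:Fi}, and subtract. The terms containing $g$ and $\Lc_0g$ differ by at most $C\Delta(t)$. For $0\le r\le u$, the two means of $\la\nabla_vg(z(u)),H(x(u)-x(r))\ra$ differ by at most $C\Delta(r)$. Therefore
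\[
T(t+1)\le Ce^{-ct}+C\int_t^{t+1}\int_0^ue^{-cr}K(u-r)\,\dd r\,\dd u
\]
for large $t$. After increasing $C$, this holds for all $t\ge0$.

Let $\rho(t)=e^{\eps(t\wedge n)}$ with $0<\eps\le\min\{1,c/2\}$. This function is bounded and nondecreasing, and $\rho(t+r)\le e^{\eps r}\rho(t)$. Multiplying the last inequality by $\rho(t)$ and integrating gives
\[
\int_0^\infty\rho T\,\dd t\le C_4+C_4\int_0^\infty\rho K\,\dd t<\infty,
\]
with $C_4$ independent of $\eps$ and $n$. On the other hand, integration by parts gives
\[
\int_0^\infty\rho K\,\dd t=T_0+\int_0^\infty\rho'T\,\dd t\le T_0+\eps\int_0^\infty\rho T\,\dd t .
\]
If $\eps C_4\le1/2$, it follows that $\int_0^\infty\rho K\,\dd t\le2T_0+1$. Letting $n\to\infty$ proves \eqref{cond:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
After rescaling, we are in case (R) if $\alpha>0$, in case (S) if $\alpha=0$, and in case (A) with $a=|\alpha|/\sigma^2$ if $\alpha<0$. Proposition \ref{prop:wellposed} gives well-posedness. Theorem \ref{thm:mixing} gives sufficiency in parts 1 and 2, and the upper bound in part 3.

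Conversely, suppose that the walker mixes. Then $T\in L^2$ by Theorem \ref{thm:kernel}, and an invariant probability measure exists by Lemma \ref{lem:existence}. So Theorem \ref{thm:collapse} forces $\alpha>-d\sigma^2/2$. The remaining claims in parts 2 and 3 follow from Theorem \ref{thm:kernel}. Part 4 is the first part of Theorem \ref{thm:collapse} in the original units.
\end{proof}

\appendix
\section{Auxiliary results}

We first show that the memoryless equation
\begin{equation}\label{eqn:Langevin}
\dd x=v\,\dd t,\qquad\dd v=-\big(v+\nabla V(x)\big)\dd t+\dd W
\end{equation}
has global solutions. In case (A) we use a phase-volume argument, of the kind used by Saari \cite{S} to show that gravitational collisions are improbable. The noise then extends the conclusion from almost every initial condition to all of them.

\begin{lemma}\label{lem:Langevin}
For every $z\in\R^d$, the solution of \eqref{eqn:Langevin} is global in $\R^d$, and $\E e^{\En(t)}\le e^{\En(z)+td/2}$.
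\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz. So there is a unique strong solution up to the time $\zeta>0$ at which it has left every compact subset of $\R^d$. Denote its law by $\Qb_z$. Since $\Lc_0e^{\En}=\frac12(d-|v|^2)e^{\En}$, the process $e^{\En(t)-td/2}$ is a nonnegative local supermartingale on $[0,\zeta)$. This gives the moment bound once we know that $\zeta=\infty$. It also shows that $\sup_{t<\zeta}\En(t)<\infty$ a.s.\ on $\{\zeta<\infty\}$. In cases (S) and (R) the sublevel sets of $\En$ are compact, and we are done.

In case (A), let $\Omega_n=\{\zeta\le n,\ \sup_{t<\zeta}\En(t)\le n\}$. The sets $\{\En\le n,\ |x|\ge\eps\}$ are compact, so $\inf_{t<\zeta}|x(t)|=0$ on $\Omega_n$. Let $\eps$ be small and $|x(0)|>\eps$. On $\Omega_n$ the path crosses the shell $\{\eps/2\le|x|\le\eps\}$, where its speed is at most $s_\eps=C(n)\sqrt{\log(1/\eps)}$. It therefore spends a time at least $\eps/(2s_\eps)$ in
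\[
B_\eps=\{|x|\le\eps,\ |v|\le s_\eps\}.
\]

For a fixed path $W$, the pair $(x,v-W)$ solves an ordinary differential equation whose vector field is $C^1$ in space and has divergence $-d$. So $z\mapsto z(t)$ is injective on the open set $\{z:\zeta>t\}$, with Jacobian $e^{-td}$. Hence $\int\Qb_z(t<\zeta,\,z(t)\in B_\eps)\,\dd z\le e^{td}|B_\eps|$, and
\[
\int_{\{|x|>\eps\}}\Qb_z(\Omega_n)\,\dd z\le\frac{2s_\eps}\eps\,ne^{nd}|B_\eps|\le C(n)\,\eps^{d-1}s_\eps^{d+1}.
\]
Since $d\ge2$, the right-hand side tends to zero with $\eps$. Thus $\Qb_z(\zeta<\infty)=0$ for Lebesgue-a.e.\ $z$.

Now fix any $z$ and $t>0$. Until it leaves a given compact set, the solution agrees with that of an equation whose velocity drift is bounded and Lipschitz. By Girsanov's theorem, the law of the latter at time $t$ is equivalent to that of the nondegenerate Gaussian vector $(x+tv+\int_0^tW\dd s,\,v+W(t))$. So the law of $z(t)$ on $\{t<\zeta\}$ is absolutely continuous. By the Markov property, $\Qb_z(t<\zeta<\infty)=0$. Letting $t\downarrow0$ finishes the proof.
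\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wellposed}]
Let $X=(z,\eta)$ and $t>0$. By Lemma \ref{lem:memory} and \eqref{ineq:basic}, every continuous path from $z$ satisfies
\begin{equation}\label{ineq:Novikov}
\frac12\int_0^t|F|^2\dd s\le C(t,X)+\frac1t\int_0^t\En^+(s)\,\dd s .
\end{equation}
By Jensen's inequality and Lemma \ref{lem:Langevin}, the exponential of the right-hand side is $\Qb_z$-integrable. So Novikov's condition holds, and
\begin{equation}\label{form:density}
\frac{\dd\Pb_X}{\dd\Qb_z}\Big|_{\Fc_t}=\exp\Big\{\int_0^t\la F,\dd W^0\ra-\frac12\int_0^t|F|^2\dd s\Big\}
\end{equation}
defines a probability measure on $C([0,\infty);\R^d)$. Here $W^0$ is the noise in \eqref{eqn:Langevin}. By Girsanov's theorem, $\Pb_X$ solves \eqref{eqn:droplet} with $W=W^0-\int_0^\cdot F\,\dd s$. Formula \eqref{form:density} shows that $\Pb_X$ is measurable in $X$. Dividing two such densities gives \eqref{form:Z}.

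For uniqueness, take any weak solution and let $\tau_n=n\wedge\inf\{t:\int_0^t|F|^2\dd s\ge n\}$. By \eqref{ineq:Novikov}, $\tau_n\to\infty$. Remove the drift $F$ on $[0,\tau_n]$ by Girsanov's theorem. Pathwise uniqueness for \eqref{eqn:Langevin} then shows that the law of the solution up to $\tau_n$ is given by \eqref{form:density} stopped at $\tau_n$. Hence the law is $\Pb_X$.

Finally, given $\Fc_t$, the path $z(t+\cdot)$ is a weak solution with initial state $X(t)$. By uniqueness, its conditional law is $\Pb_{X(t)}$.
\end{proof}

\end{document}
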